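\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{itheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\E{\mathcal{E}}
\def\D{\mathcal{D}}
\def\V{\mathcal{V}}
\def\Fc{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\BC{\mathcal{BC}}
\def\Gr{\mathrm{Gr}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\Bun{\mathrm{Bun}}
\def\Spa{\mathrm{Spa}}
\def\pr{\mathrm{pr}}
\def\ua{\underline{a}}
\def\uc{\underline{c}}

\begin{document}

\title{Closure relations of Newton strata in the non-basic case}
\author{Claude}
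\date{Autonomous unpublished manuscript}

\begin{abstract}
An element $b\in G(\breve F)$ decomposes the $p$-adic flag variety $\Fc(G,\mu)$ into Newton strata. For basic $b$, by work of Hansen and Viehmann, the closure of a stratum is the union of the strata with larger or equal Newton point. We show that this does not extend to non-basic $b$. Whenever the minuscule cocharacter $\mu$ is non-trivial on a simple factor of large rank, there is some $b$ for which the closure of a Newton stratum is not a union of strata. For $\GL_n$ with $n\geq 22$ and any non-central $\mu$, minuscule or not, the closure of a stratum can even be disjoint from a non-empty stratum with larger Newton point. These results rest on a complete determination of the closures for a family of non-basic elements, for which the flag variety is a projective space. The answer is governed by extensions of vector bundles on the Fargues-Fontaine curve.
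\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $G$ be a connected reductive group over a $p$-adic field $F$, and $\mu$ a geometric cocharacter of $G$. An element $b\in G(\breve F)$ gives a $G$-bundle $\E_b$ on the Fargues-Fontaine curve. The modifications of $\E_b$ bounded by $\mu$ are parametrized by the Schubert variety $\Gr_{G,\leq\mu}$ in the $B_{dR}^+$-Grassmannian. If $\mu$ is minuscule, this is the adic flag variety $\Fc(G,\mu)$. Sorting the modified bundles by their isomorphism classes, one obtains a decomposition into locally closed \emph{Newton strata}
\[
\Gr_{G,\leq\mu}=\coprod_{[b']\in B(G)}\Gr_{G,\leq\mu,b}^{[b']},
\]
indexed by the Kottwitz set. For minuscule $\mu$ and $[b]\in B(G,\mu)$, the stratum of $[b']=[1]$ is the admissible locus, which is the image of the period morphism of the local Shimura variety. For $b=1$, one recovers the strata used by Caraiani and Scholze to study the Hodge-Tate period map (\cite{CS}).

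This decomposition is well understood when $b$ is basic. The non-empty strata and their dimensions are known (\cite{CS}, \cite{Ra}, \cite{CFS}, \cite{Vi}), and so are their closures. The following theorem is due to Hansen for $\GL_n$, building on \cite{BFH}, and to Viehmann in general.

\begin{itheorem}[Hansen \cite{Ha}, Viehmann \cite{Vi}]
If $b$ is basic, every non-empty Newton stratum satisfies
\begin{equation}\label{eq:formula}\tag{$*$}
\overline{\Gr_{G,\leq\mu,b}^{[b']}}=\bigcup_{[b'']\succeq[b']}\Gr_{G,\leq\mu,b}^{[b'']}.
\end{equation}
\end{itheorem}

Much less is known for non-basic $b$. Chen compared the admissible and the weakly admissible locus (\cite{Ch}), Hong classified the non-empty strata for $\GL_n$ and minuscule $\mu$ (\cite{Ho2}), and Wu recently described the Hodge-Newton decomposable strata as parabolic inductions (\cite{Wu}). The decomposition is still called the Newton stratification in this generality, but as far as we know the question whether \eqref{eq:formula} holds has remained open. The inclusion $\subseteq$ always follows from semicontinuity. So \eqref{eq:formula} is the conjunction of two assertions:
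\begin{enumerate}
\item[(I)] the closure of a Newton stratum is a union of Newton strata;
\item[(II)] if $[b']\preceq[b'']$ and both strata are non-empty, then the closure of the stratum of $[b']$ meets the stratum of $[b'']$.
\end{enumerate}
Our first main result answers the question negatively, for every minuscule pair $(G,\mu)$ of large rank.

\begin{itheorem}[Theorem \ref{thm:main}]
Suppose that $\mu$ is minuscule, and non-trivial on a simple factor of $G^{ad}_{\bar F}$ of rank at least $31$. Then there exists $b\in G(\breve F)$ for which \emph{(I)} fails. If $G^{ad}$ is an inner form of a split group, then \emph{(II)} fails for the same $b$.
\end{itheorem}

This includes the Lubin-Tate and Drinfeld cocharacters, and the quadrics attached to orthogonal groups. For general linear groups we can treat all cocharacters.

\begin{itheorem}[Theorem \ref{thm:GLn}]
Let $n\geq 22$, and let $\mu$ be any non-central cocharacter of $\GL_n$. Then there exists $b\in\GL_n(\breve F)$ for which \emph{(II)} fails.
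\end{itheorem}

We have not tried to optimize the bounds $31$ and $22$, and we do not classify the cases of small rank.

It is natural to ask what replaces \eqref{eq:formula}. Our second main result gives the answer for one family of non-basic elements. Let $\E_b=\D\oplus\cO$, where $\D$ is semistable of rank $m$ and of slope $\lambda$ with $0<\lambda<1$, and let $\mu=(1,0^{(m)})$. The flag variety is $\PP^m$. It is the union of the hyperplane $Y$ defined by $\D$ and an affine space $U$. We label the strata by the Harder-Narasimhan vectors of the modified bundles. Those contained in $U$ are the $U^{\ua}$ with $\ua\preceq(1,\lambda^{(m)})$. Those contained in $Y$ have vector $(\uc,0)$ with $\uc\preceq(1+\lambda,\lambda^{(m-1)})$, and are denoted by $Y^{\uc}$. Formula \eqref{eq:formula} holds inside $U$ and inside $Y$, so it remains to describe how the strata of $U$ approach $Y$.

\begin{itheorem}[Theorem \ref{thm:projective}]
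The closure of $U^{\ua}$ meets $Y^{\uc}$ if and only if there exist a Harder-Narasimhan vector $\ua'$ with $\ua\preceq\ua'\preceq(1,\lambda^{(m)})$ and an integer $1\leq k\leq m+1$ such that
\[
a'_i\leq c_i\ \textrm{ for } 1\leq i<k,\qquad a'_{i+1}=c_i\ \textrm{ for } k\leq i\leq m.
\]
\end{itheorem}

For example, take $\E_b=\cO(\frac25)^2\oplus\cO$, and consider the strata of $\PP^{10}$ attached to the three bundles
\[
\cO(\tfrac12)^3\oplus\cO(\tfrac25),\qquad \cO(\tfrac12)^5\oplus\cO,\qquad \cO(\tfrac23)\oplus\cO(\tfrac37)\oplus\cO .
\]
The closure of the first stratum meets the second, and the closure of the second contains the third. However, the closure of the first is disjoint from the third.

Let us indicate the proof. Multiplication by a uniformizer on the summand $\cO$ preserves the strata and pushes $U$ towards $Y$. Scalings of this kind also underlie the degenerations of \cite{Ha} and the local charts of \cite[\S V.3]{FS}. Here they show that the boundary of a stratum of $U$ is the image of a closed union of strata under a linear projection to $Y$. The bundle at a point of $U$ is an extension by $\cO$ of the modification of $\D$ at the projected point, and we prove that, among the bundles occurring on $U$, every such extension arises in this way. The problem is thereby reduced to a case of the classification of extensions obtained by Chen-Tong (\cite{CT}) and by Hong (\cite{Ho1}). To pass to other groups, we place the above example in a Levi subgroup and twist $b$ by a large central element. The comparison of Newton strata along the projection to a Levi subgroup goes back to \cite[Lemma 2.6]{CFS}; see also \cite[\S4]{CT}, and \cite{Ho2} for widely separated slopes.

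For a different stratification, that of Iwahori double cosets in loop groups, the failure of the analogue of (I) was shown by Trentin and Viehmann (\cite{TV}), by another method.

\vskip 2mm

The article is organized as follows. In \S\ref{sec:prelim} we recall what we need about bundles and Newton strata. In \S\ref{sec:projective} we determine the closures in $\PP^m$ and work out the example above (Corollary \ref{cor:example}). In \S\ref{sec:general} we compare the Newton strata of a group with those of a Levi subgroup (Proposition \ref{prop:Levi}), and deduce Theorems \ref{thm:main} and \ref{thm:GLn}.

\section*{Notations}

\begin{itemize}
\item $F$ is a $p$-adic field, with ring of integers $\cO_F$ and uniformizer $\pi$.
\item $\bar F$ is an algebraic closure, $\Gamma=\mathrm{Gal}(\bar F/F)$, and $\breve F\subset C_0$ are the completions of the maximal unramified extension and of $\bar F$.
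\item $C$ denotes a complete algebraically closed extension of $\breve F$, and $X=X_{C^\flat}$ is the Fargues-Fontaine curve over $F$. It has a closed point $\infty$ with residue field $C$ and completed local ring $B_{dR}^+$, of which $t$ is a uniformizer.
\item $B(G)$ is the Kottwitz set, with its order $\preceq$ and the Kottwitz map $\kappa:B(G)\to\pi_1(G)_\Gamma$.
\item $\lambda^{(m)}$ stands for $m$ copies of $\lambda$. Simple roots are numbered as in \cite{Bo}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

This section fixes our conventions and states the known results on which the proofs rely.

\subsection{Vector bundles and their extensions}
Every vector bundle on $X$ is a direct sum of the stable bundles $\cO(\lambda)$, $\lambda\in\Q$ (\cite{FF}). Let $\cN(n)$ be the set of decreasing sequences $\ua\in\Q^n$ in which the multiplicity of each entry is divisible by its denominator. These are the Harder-Narasimhan vectors of bundles of rank $n$, and we write $\cO(\ua)$ for the bundle with vector $\ua$. Put $|\ua|=\sum a_i$. We write $\ua\preceq\ua'$ if $|\ua|=|\ua'|$ and $a_1+\cdots+a_l\leq a'_1+\cdots+a'_l$ for all $l$.

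\begin{theorem}[{\cite[Theorem 1.1.2]{BFH}}]\label{thm:BFH}
Let $\V_1,\V_2$ be semistable bundles, the slope of $\V_1$ being smaller than that of $\V_2$. There is an exact sequence $0\to\V_1\to\cO(\ua)\to\V_2\to0$ if and only if $\ua$ is $\preceq$ the Harder-Narasimhan vector of $\V_1\oplus\V_2$.
\end{theorem}

\begin{theorem}[{\cite[\S5.1 and Appendix A]{CT}, \cite[Theorem 1.1]{Ho1}}]\label{thm:ext}
Let $\uc\in\cN(m)$ and $\ua\in\cN(m+1)$, with $|\ua|=|\uc|$ and $a_{m+1}>0$. There is an exact sequence $0\to\cO\to\cO(\ua)\to\cO(\uc)\to0$ if and only if, for some $1\leq k\leq m+1$,
\begin{equation}\label{eq:ext}
a_i\leq c_i\ \textrm{ for } 1\leq i<k,\qquad a_{i+1}=c_i\ \textrm{ for } k\leq i\leq m.
\end{equation}
\end{theorem}

\begin{remark}
The criterion in these references applies whenever the kernel or the cokernel is semistable. For the kernel $\cO$, it asks for an index $k$ such that $\underline d=(c_1,\ldots,c_{k-1},0,c_k,\ldots,c_m)$ satisfies $d_i\geq a_i$ for $i\neq k$, and has partial sums at least those of $\ua$. As $|\underline d|=|\ua|$, the inequality between the $k$-th partial sums forces $d_i=a_i$ for $i>k$. This gives \eqref{eq:ext}, and the converse is immediate.
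\end{remark}

We also note that a bundle with non-negative slopes is generically generated by its global sections. Indeed, $\cO(d/h)$ is the direct image of $\cO(d)$ from $X\otimes_FF_h$, with $F_h/F$ unramified of degree $h$, and the $F_h$-multiples of one non-zero section span its generic fiber.

\subsection{Newton strata}
Let $\Gr_{G,\mu}\subset\Gr_{G,\leq\mu}$ be the Schubert cell of $\mu(t)^{-1}$ and the corresponding Schubert variety in the $B_{dR}^+$-Grassmannian $\Gr_G$. The space $\Gr_{G,\leq\mu}$ is a proper spatial diamond, and for minuscule $\mu$ it is the diamond of $\Fc(G,\mu)$ (\cite[Lecture 19]{SW}). For $b\in G(\breve F)$, each point $x$ of $\Gr_G$ gives a modification $\E_{b,x}$ of $\E_b$ at $\infty$. This defines a morphism $\Gr_G\to\Bun_G$, and $|\Bun_G|=B(G)$ by \cite{Fa}. The \emph{Newton strata} for $b$ are the fibers of the resulting map to $B(G)$. They are stable under generalization. For $x\in\Gr_{G,\mu}$, the Kottwitz invariant of $\E_{b,x}$ is $\kappa(b)-\mu^\sharp$, where $\mu^\sharp$ is the image of $\mu$ in $\pi_1(G)_\Gamma$.

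\begin{theorem}[{\cite{Ha}, \cite[Theorem 1.1]{Vi}}]\label{thm:topology}
The closure of $[b']$ in $|\Bun_G|$ is the set of $[b'']\succeq[b']$.
\end{theorem}

This contains the semicontinuity theorem of Kedlaya and Liu (\cite[Theorem 7.4.5]{KL}). For $\GL_n$, the order on $B(G)$ corresponds to the order $\preceq$ on $\cN(n)$.

Inverse image under an open continuous map commutes with closure. Cohomologically smooth morphisms and torsors under locally profinite groups are universally open, and hence so is base change to $C_0$ (\cite[Lemma 10.13, Propositions 23.11 and 24.5]{Sc}). In particular, closure relations may be studied either over $C_0$ or over a finite extension of $\breve F$.

\subsection{Change of group}
In the next lemma, Schubert varieties are taken over $C_0$.

\begin{lemma}\label{lem:change}
\begin{enumerate}
\item The isomorphism $\Gr_{G,\leq\mu}\simeq\Gr_{G^{ad},\leq\mu^{ad}}$ identifies the Newton strata for $b$ with those for $b^{ad}$. Given $\epsilon\in\pi_1(G)_\Gamma$, every class in $B(G^{ad})$ with Kottwitz invariant $\epsilon^{ad}$ has a unique lift to $B(G)$ with Kottwitz invariant $\epsilon$.
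\item Let $G$ be adjoint, with quasi-split inner form $H$. There are $\xi\in\pi_1(H)_\Gamma$ and a bijection $B(G)\to B(H)$ which adds $\xi$ to the Kottwitz invariant, such that corresponding classes define isomorphic Newton decompositions.
\item Let $G=\mathrm{Res}_{F'/F}G'$, and suppose that $\mu=(\mu_\tau)_{\tau:F'\to\bar F}$ has a single non-trivial component $\mu_\tau$. The Newton decompositions for $(G,\mu)$ are those for $(G',\mu_\tau)$ over $F'$, via $B(G)=B(G')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second assertion of (1) follows from the bijections $B(G,\mu')\simeq B(G^{ad},\mu'^{ad})$ of \cite[6.5]{Ko}, by letting $\mu'$ run through the cocharacters with $\mu'^\sharp=\epsilon$. It implies the first, since the Kottwitz invariant of $\E_{b,x}$ is constant on $\Gr_{G,\leq\mu}$. For (2), the group $G$ is the twist of $H$ by a basic element, and twisting by the associated $H$-bundle gives an isomorphism $\Bun_G\simeq\Bun_H$ which commutes with modifications (\cite[\S3.2]{Vi}). For (3), a $G$-bundle on $X$ is a $G'$-bundle on $X\otimes_FF'$, the curve for $F'$. The points above $\infty$ are indexed by the embeddings of $F'$, and a modification bounded by $\mu$ is a modification bounded by $\mu_\tau$ at the point indexed by $\tau$.
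\end{proof}

For $\GL_n$, passing to the dual bundle exchanges $\mu$ and $-\mu$ and preserves the order on the strata. We use this duality freely.

\section{Closures of Newton strata in a projective space}\label{sec:projective}

Throughout this section, $\D$ is a semistable bundle of rank $m$ and slope $\lambda$, with $0<\lambda<1$, and $\E=\E_b=\D\oplus\cO$. We take $\mu=(1,0^{(m)})$ and determine the closures of all the Newton strata.

\subsection{The two cells}
Write $W\oplus\breve Fe$ for the isocrystal of $b$, where $W$ gives $\D$ and $\breve Fe$ gives $\cO$. The flag variety is the adic space $\PP$ over $\breve F$ of lines in $W\oplus\breve Fe$. For $x\in\PP(C)$, the modified bundle is characterized by
\[
\E\subset\E_x\subset\E(\infty),\qquad \E_x/\E=t^{-1}x .
\]
Let $Y\subset\PP$ be the hyperplane of lines in $W$, and $U=\PP\setminus Y$. We identify $U$ with the affine space of $W$ by $w\mapsto[w+e]$. Let $o=[e]$ be its origin, and
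\[
\theta:\PP\setminus\{o\}\longrightarrow Y
\]
the projection from $o$. For $y\in Y$ we have $\E_y=\D_y\oplus\cO$, where $\D_y$ is the modification of $\D$ along $y$. The summand $\D$ is saturated in $\E_x$ exactly when $x\in U$, and then there is an exact sequence
\begin{equation}\label{eq:first}
0\longrightarrow\D\longrightarrow\E_x\longrightarrow\cO(1)\longrightarrow0 .
\end{equation}
Likewise, the summand $\cO$ is saturated in $\E_x$ exactly when $x\neq o$, and then we have
\begin{equation}\label{eq:second}
0\longrightarrow\cO\longrightarrow\E_x\longrightarrow\D_{\theta(x)}\longrightarrow0 .
\end{equation}
Set
\[
\cA=\{\ua\in\cN(m+1)\mid\ua\preceq(1,\lambda^{(m)})\},\qquad
\cC=\{\uc\in\cN(m)\mid\uc\preceq(1+\lambda,\lambda^{(m-1)})\}.
\]
The entries of an element of $\cA$ lie in $[\lambda,1]$. Define
\[
U^{\ua}=\{x\in U\mid\E_x\simeq\cO(\ua)\},\qquad Y^{\uc}=\{y\in Y\mid\D_y\simeq\cO(\uc)\},
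\]
and let $U^{\succeq\ua}$ be the union of the $U^{\ua'}$ with $\ua'\succeq\ua$.

By \eqref{eq:first}, all slopes of $\E_x$ are positive for $x\in U$, whereas $\E_y$ has the slope $0$ for $y\in Y$. So the $U^{\ua}$ and the $Y^{\uc}$ are precisely the Newton strata of $\PP$. Since $\D$ is semistable, the strata of $Y$ are covered by the basic case (\cite{Ra}, \cite{Ha}, \cite{Vi}): $Y^{\uc}$ is non-empty if and only if $\uc\in\cC$, and then
\begin{equation}\label{eq:closureY}
\overline{Y^{\uc}}=\bigcup_{\uc'\succeq\uc}Y^{\uc'} .
\end{equation}
The open cell behaves in the same way.

\begin{lemma}\label{lem:open}
The stratum $U^{\ua}$ is non-empty if and only if $\ua\in\cA$. Its closure in $U$ is then $U^{\succeq\ua}$.
\end{lemma}

\begin{proof}
We may work over $C_0$. As $0<\lambda<1$, the sequence
\[
0\longrightarrow\D(-1)\longrightarrow\D\longrightarrow\D|_\infty\longrightarrow0
\]
gives an exact sequence of $v$-sheaves (\cite[Proposition II.2.5]{FS})
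\[
0\longrightarrow\BC(\D)\longrightarrow U^\diamond\stackrel{\delta}{\longrightarrow}\BC(\D(-1)[1])\longrightarrow0 .
\]
Here the outer terms are the sheaves attached to $H^0(\D)$ and $H^1(\D(-1))$. The first one is cohomologically smooth, so $\delta$ is open.

For $x=[w+e]$, the bundle $\E_x(-1)$ is the fiber product of $\D\to\D|_\infty$ and of the map $\cO\to\D|_\infty$ given by $w$. Hence the class of \eqref{eq:first} is $\delta(w)$, and the morphism $x\mapsto\E_x$ factors as
\[
U^\diamond\stackrel{\delta}{\longrightarrow}\BC(\D(-1)[1])\longrightarrow\mathcal M\longrightarrow\Bun_{\GL_{m+1}} .
\]
Here $\mathcal M$ is the local chart of Fargues and Scholze at $\cO(1)\oplus\D$, which classifies extensions of a form of $\cO(1)$ by a form of $\D$. The middle arrow is a torsor under a locally profinite group, and the last arrow is cohomologically smooth (\cite[Theorem V.3.7]{FS}). The composite is therefore open, and the assertion on closures follows from Theorem \ref{thm:topology}. As $\delta$ is surjective, the assertion on non-emptiness follows from Theorem \ref{thm:BFH}.
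\end{proof}

\subsection{The boundary of a stratum}
From now on, closures are taken in $\PP$.

\begin{proposition}\label{prop:boundary}
For $\ua\in\cA$ we have
\[
\overline{U^{\ua}}=U^{\succeq\ua}\cup\theta\left(U^{\succeq\ua}\setminus\{o\}\right).
\]
\end{proposition}

\begin{proof}
Put $Z=U^{\succeq\ua}$ and $Z'=\theta(Z\setminus\{o\})$. By Lemma \ref{lem:open}, we must prove that $\overline Z\cap Y=Z'$. The automorphism $(1,\pi)$ of $\D\oplus\cO$ induces the automorphism
\[
\gamma:[w+ce]\longmapsto[w+\pi ce]
\]
of $\PP$. It preserves every Newton stratum, and $\theta\circ\gamma=\theta$.

Let $z\in Z\setminus\{o\}$. It is the image of the closed point under a morphism $\Spa(L,L^+)\to U$, given by a non-zero vector $w\in W\otimes L$. The formula $c\mapsto[w+ce]$ defines a morphism from the closed unit disc over $\Spa(L,L^+)$ to $\PP$. It sends the closed point of the section $c=\pi^j$ to $\gamma^j(z)\in Z$, and that of the zero section to $\theta(z)$. Every neighborhood of the zero section contains the section $c=\pi^j$ for large $j$. So $\theta(z)\in\overline Z$, and $Z'\subset\overline Z\cap Y$.

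\emph{Claim: $Z'$ is closed in $Y$.}

Granting the Claim, $\theta^{-1}(Z')\cup\{o\}$ is a closed subset of $\PP$ which contains $Z$ and meets $Y$ in $Z'$. This gives the other inclusion.

To prove the Claim, choose linear coordinates $w_1,\ldots,w_m$ on $W$ and let
\[
K=\{1\leq\max_i|w_i|\leq|\pi|^{-1}\}\subset U .
\]
This is a quasi-compact open subset whose translates under $\gamma^{\Z}$ cover $U\setminus\{o\}$. Thus $Z'=\theta(Z\cap K)$. As $Z\cap K$ is closed in $K$ and $\theta:K\to Y$ is a spectral map, $Z'$ is pro-constructible. It is therefore enough to show that $Z'$ is stable under specialization (\cite[Tag 0903]{St}).

Let $y'$ be a specialization of $\theta(z)$, with $z\in Z\setminus\{o\}$. The points $y'$ and $\theta(z)$ have the same completed residue field. Let $L$ be the completed residue field of $z$, and choose an open valuation subring $L^+\subset\cO_L$ extending the valuation ring of $y'$. Since $U\setminus\{o\}$ is the analytification of a scheme, the point $\Spa(L,\cO_L)\to U\setminus\{o\}$ extends to $\Spa(L,L^+)$. The image $z'$ of the closed point satisfies $\theta(z')=y'$. It has the same rank one generalization as $z$, so it lies in the same Newton stratum. Hence $y'\in Z'$.
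\end{proof}

\begin{theorem}\label{thm:projective}
Let $\ua\in\cA$ and $\uc\in\cC$. The following assertions are equivalent:
\begin{enumerate}
\item $\overline{U^{\ua}}\cap Y^{\uc}\neq\emptyset$;
\item there is $\ua'\in\cA$ with $\ua'\succeq\ua$ such that $\cO(\ua')$ is an extension of $\cO(\uc)$ by $\cO$;
\item there is $\ua'\in\cA$ with $\ua'\succeq\ua$ such that the pair $(\ua',\uc)$ satisfies \eqref{eq:ext} for some $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (2) and (3) is Theorem \ref{thm:ext}.

\underline{$(1)\Rightarrow(2)$}. By Proposition \ref{prop:boundary}, there is $x\in U^{\succeq\ua}\setminus\{o\}$ with $\theta(x)\in Y^{\uc}$. The sequence \eqref{eq:second} is the required extension.

\underline{$(2)\Rightarrow(1)$}. Let $\V=\cO(\ua')$, and let $s:\cO\to\V$ be an injection with cokernel $\cO(\uc)$. By Theorem \ref{thm:BFH}, there is a surjection $q:\V\to\cO(1)$ whose kernel is isomorphic to $\D$.

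We may arrange that $q\circ s\neq0$. Indeed, suppose that $q\circ s=0$. The bundle $\V^\vee(1)$ has non-negative slopes, so it is generically generated by its sections, and there is $q':\V\to\cO(1)$ with $q'\circ s\neq0$. The maps $q+\epsilon q'$, for $\epsilon\in\cO_F$, form a family over the perfectoid space $\underline{\cO_F}\times\Spa(C^\flat)$. Surjectivity is an open condition (\cite[\S3.3]{BFH}), and so is semistability of the kernel, by semicontinuity. For small $\epsilon\neq0$, the map $q+\epsilon q'$ is thus surjective with semistable kernel of rank $m$ and slope $\lambda$. We replace $q$ by this map.

Now $q\circ s$ is a non-zero section of $\cO(1)$, so its divisor is a single closed point $\infty'\in X$. The map
\[
\E\simeq\ker(q)\oplus\cO\longrightarrow\V
\]
given by the inclusion and by $s$ is injective, with cokernel the residue field $C'$ of $\infty'$. The point $\infty'$ need not be $\infty$. However, $C'$ is an algebraically closed untilt of $C^\flat$, and the choice of a point above $\infty'$ on the $\varphi^{\Z}$-covering of the adic curve makes it an extension of $\breve F$. The curve attached to $C'$ is again $X$, with distinguished point $\infty'$. So the modification $\E\subset\V$ is given by a point $x\in\PP(C')$.

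Both summands of $\E$ are saturated in $\V$. Hence $x\in U^{\ua'}\setminus\{o\}$, and $\theta(x)\in Y^{\uc}$ by \eqref{eq:second}. We conclude by Proposition \ref{prop:boundary}.
\end{proof}

\begin{remark}
The assumption $\lambda<1$ only excludes a trivial case. For $\lambda\geq1$ the sequence \eqref{eq:first} splits, so that $U$ is a single dense stratum and \eqref{eq:formula} holds.
\end{remark}

\subsection{An example for $\GL_{11}$}

\begin{corollary}\label{cor:example}
Let $\E_b=\cO(\frac25)^2\oplus\cO$ and $\mu=(1,0^{(10)})$. There are non-empty Newton strata $T_1,T_2,T_3$ of $\PP$ such that
\[
\overline{T_1}\cap T_2\neq\emptyset,\qquad T_3\subset\overline{T_2},\qquad \overline{T_1}\cap T_3=\emptyset .
\]
In particular, $\overline{T_1}$ meets $T_2$ without containing it.
\end{corollary}

\begin{proof}
Here $m=10$ and $\lambda=\frac25$. Consider
\[
\ua=\left(\tfrac12^{(6)},\tfrac25^{(5)}\right)\in\cA,\qquad
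\uc=\left(\tfrac12^{(10)}\right)\in\cC,\qquad
\uc'=\left(\tfrac23^{(3)},\tfrac37^{(7)}\right)\in\cC,
\]
and put $T_1=U^{\ua}$, $T_2=Y^{\uc}$, $T_3=Y^{\uc'}$. The pair $(\ua,\uc)$ satisfies \eqref{eq:ext} with $k=11$, so $\overline{T_1}$ meets $T_2$. The inclusion $T_3\subset\overline{T_2}$ is a case of \eqref{eq:closureY}.

Suppose that $\overline{T_1}$ meets $T_3$, and let $\ua'$ and $k$ be given by Theorem \ref{thm:projective} (3). The first six entries of both $\ua$ and $(1,\frac25^{(10)})$ add up to $3$, so the same is true for $\ua'$. Its last five entries add up to $2$ and are at least $\frac25$, so they all equal $\frac25$. Since $a'_{11}\neq c'_{10}$, we must have $k=11$. In particular
\[
a'_1\leq\tfrac23,\qquad \tfrac25\leq a'_6\leq\tfrac37 .
\]
If $a'_6=\frac25$, the multiplicity of $\frac25$ in $\ua'$ is at least $6$ and divisible by $5$. It is then $10$, which gives $a'_1=1$, a contradiction. If $a'_6>\frac25$, the multiplicity of $a'_6$, and hence its denominator, is at most $6$. But the interval $(\frac25,\frac37]$ contains no such fraction. So $\overline{T_1}\cap T_3=\emptyset$.

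Finally, if $\overline{T_1}$ contained $T_2$, it would contain $T_3$.
\end{proof}

\section{Closure relations for general groups}\label{sec:general}

In this section we carry Corollary \ref{cor:example} over to other pairs $(G,\mu)$. All Grassmannians are taken over $C_0$.

\subsection{Newton strata and Levi subgroups}
Let $H$ be a quasi-split group over $F$, with a Borel pair defined over $F$. Let $P=MN$ be a standard parabolic subgroup, and $\Phi_N$ the set of absolute roots in $N$. Let $\mu$ be any cocharacter.

The Grassmannian $\Gr_M$ is the disjoint union of open and closed subspaces $\Gr_M^\nu$, $\nu\in\pi_1(M)$, where $\Gr_M^\nu$ contains the cells $\Gr_{M,\eta}$ with $\eta$ of class $\nu$. By \cite[Proposition VI.3.1]{FS}, their inverse images in $\Gr_P$ are locally closed in $\Gr_H$ and form a partition of it. Intersecting with $\Gr_{H,\leq\mu}$, we get a partition and continuous maps
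\[
\Gr_{H,\leq\mu}=\coprod_{\nu\in\pi_1(M)}Z^\nu,\qquad
\pr:Z^\nu\longrightarrow Z_M^\nu:=\Gr_M^\nu\cap\Gr_{H,\leq\mu}.
\]
The point $\pr(x)$ lies in $\Gr_{H,\leq\mu}$ because it is the limit of $x$ under a cocharacter contracting $N$. Moreover $Z_M^\nu\subset Z^\nu$, and $\pr$ is the identity on $Z_M^\nu$.

By the same proposition, if $\overline{Z^{\nu'}}$ meets $Z^\nu$ and $\nu'\neq\nu$, then $\nu-\nu'$ is, up to sign, a non-empty sum of classes of simple coroots outside $M$. Its pairing with the $\Gamma$-invariant character $\sum_{\alpha\in\Phi_N}\alpha$ of $M$ is then non-zero. Therefore
\begin{equation}\label{eq:apart}
\overline{Z^{\nu'}}\cap Z^\nu=\emptyset\quad\textrm{if $\nu'\neq\nu$ have the same image in $\pi_1(M)_\Gamma$.}
\end{equation}

Put $z=-\sum_{\alpha\in\Phi_N}\alpha^\vee$. This is a central cocharacter of $M$, defined over $F$, with $\langle z,\alpha\rangle<0$ for $\alpha\in\Phi_N$. Its image in $\pi_1(H)$ is trivial.

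\begin{proposition}\label{prop:Levi}
Let $b_0\in M(\breve F)$, and let $b=z(\pi)^kb_0$ with $k$ sufficiently large. Let $x,x'\in\Gr_{H,\leq\mu}$.
\begin{enumerate}
\item If the $M$-bundle $\E_{b_0,\pr(x)}$ has class $[c]\in B(M)$, then the $H$-bundle $\E_{b,x}$ has class $[z(\pi)^kc]\in B(H)$.
\item The points $x$ and $x'$ lie in the same Newton stratum for $(H,b)$ if and only if $\pr(x)$ and $\pr(x')$ lie in the same Newton stratum for $(M,b_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The space $\Gr_M\cap\Gr_{H,\leq\mu}$ is quasi-compact, and every point of $B(M)$ has a finite open neighborhood. So the classes $[c]$ in (1) form a finite set $\Sigma$, independent of $k$. We take $k$ so large that, for every $[c]\in\Sigma$, all weights of the Newton cocharacter $kz+\nu_c$ on $\mathrm{Lie}\,N$ are negative.

(1) The point $x$ comes from $\Gr_P$. Modifying the $P$-bundle attached to $b$, we obtain a reduction of $\E_{b,x}$ to $P$ with Levi quotient $\E_{b,\pr(x)}$. Twisting by a central element commutes with modifications, so this $M$-bundle has class $[z(\pi)^kc]$. The slopes of a bundle are opposite to those of its isocrystal. Thus the twist of $N$ by this $M$-bundle is a successive extension of vector bundles with positive slopes, and has trivial $H^1$. It follows that the $P$-bundle is induced from its Levi quotient.

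(2) By (1), it suffices to see that $[c]\mapsto[z(\pi)^kc]$ is injective from $\Sigma$ to $B(H)$. Suppose that $g\in H(\breve F)$ $\sigma$-conjugates $z(\pi)^kc$ to $z(\pi)^kc'$. Then $g$ conjugates $kz+\nu_c$ to $kz+\nu_{c'}$. Over an algebraic closure, each of these cocharacters is $M$-conjugate to an $M$-antidominant one. By the choice of $k$, the latter is $H$-antidominant and its centralizer lies in $M$. Two conjugate antidominant cocharacters are equal, so $g\in M(\breve F)$ and $[c]=[c']$.
\end{proof}

\begin{corollary}\label{cor:Levi}
Suppose that, for some $\nu$, the space $Z_M^\nu$ has Newton strata $T_1,T_2,T_3$ for $(M,b_0)$ with the properties in Corollary \ref{cor:example}. Then \emph{(I)} fails for $(H,\mu,b)$, with $b$ as in Proposition \ref{prop:Levi}. If $H$ is split, \emph{(II)} fails as well.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:Levi}, $T_i$ lies in a single Newton stratum $S_i$ of $\Gr_{H,\leq\mu}$, and $S_i\cap Z^\nu=\pr^{-1}(T_i)$. Comparing Kottwitz invariants for $M$, we see that $S_i$ only meets those $Z^{\nu'}$ for which $\nu'$ and $\nu$ have the same image in $\pi_1(M)_\Gamma$. Only finitely many $Z^{\nu'}$ are non-empty, so \eqref{eq:apart} and the continuity of $\pr$ give
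\[
\overline{T_1}\subset\overline{S_1}\cap Z^\nu\subset\pr^{-1}(\overline{T_1}).
\]
In particular $\overline{S_1}\cap Z_M^\nu=\overline{T_1}$. So $\overline{S_1}$ meets $S_2$ and does not contain it.

If $H$ is split, then $\pi_1(M)_\Gamma=\pi_1(M)$. In this case $S_3=\pr^{-1}(T_3)$, which is disjoint from $\overline{S_1}$. On the other hand $\overline{S_1}$ meets $S_2$ and $\overline{S_2}$ meets $S_3$. By semicontinuity, the class of $S_1$ is $\preceq$ that of $S_3$.
\end{proof}

\subsection{Minuscule cocharacters}

\begin{theorem}\label{thm:main}
Let $G$ be a connected reductive group over $F$. Let $\mu$ be a minuscule cocharacter which is non-trivial on a simple factor of $G^{ad}_{\bar F}$ of rank at least $31$. Then there exists $b\in G(\breve F)$ with the following properties:
\begin{enumerate}
\item the closure of some Newton stratum of $\Fc(G,\mu)$ is not a union of Newton strata;
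\item if $G^{ad}$ is an inner form of a split group, there are classes $[b']\preceq[b'']$ with non-empty strata, such that the closure of the stratum of $[b']$ is disjoint from the stratum of $[b'']$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ be the quasi-split inner form of $G^{ad}$. Classes in $B(G^{ad})$ with trivial Kottwitz invariant lift to $B(G)$. So by Lemma \ref{lem:change} (1) and (2), it suffices to find a suitable $b\in H(\breve F)$ with a prescribed Kottwitz invariant $\xi\in\pi_1(H)_\Gamma$.

\underline{Choice of $M$}. Let $\Delta_1=\{\alpha_1,\ldots,\alpha_l\}$ be a component of the absolute Dynkin diagram with $l\geq31$, on which $\mu$ is non-trivial. It is of classical type. Put $J=\{\alpha_1,\ldots,\alpha_{10}\}$, and let $M$ be the standard Levi subgroup with simple roots $\Gamma\cdot J$. An automorphism of $\Delta_1$ fixes $J$ pointwise, except in type $A$, where it may send $J$ to $\{\alpha_{l-9},\ldots,\alpha_l\}$. Hence distinct $\Gamma$-conjugates of $J$ are disjoint and orthogonal, and
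\[
M^{ad}\simeq\mathrm{Res}_{F'/F}\PGL_{11},
\]
where $F'$ is the fixed field of the stabilizer of $J$.

\emph{Claim: some Weyl conjugate $\eta$ of $\mu$ has image conjugate to $\pm(1,0^{(10)})$ in the factor of $M^{ad}_{\bar F}$ given by $J$, and trivial image in the other factors.}

This can be checked separately on each component conjugate to $\Delta_1$, in the coordinates of \cite{Bo}. There is nothing to do if $\mu$ is trivial on the component.
\begin{itemize}
\item In types $B$, $C$ and $D$, the cocharacter is either $(1,0,\ldots,0)$ or of the form $(\pm\frac12,\ldots,\pm\frac12)$. In the first case we put the entry $1$ in the first position for $\Delta_1$, and in the twelfth position for the other components. In the second case the first eleven signs can be chosen arbitrarily, which suffices.
\item In type $A$, the cocharacter has two distinct entries, with multiplicities $r\geq r'\geq1$ and $r+r'\geq32$. We have to fill the first eleven and the last eleven positions. For a component other than $\Delta_1$, both blocks should be constant. This is possible since $r'\geq11$ or $r\geq22$. For $\Delta_1$, we fill the first block with ten copies of the more frequent entry and one copy of the other. As $r'\geq12$ or $r\geq21$, eleven equal entries remain for the last block.
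\end{itemize}
This proves the Claim.

Let $\nu$ be the class of $\eta$ in $\pi_1(M)$. All Weyl conjugates of $\mu$ are minuscule for $M$, and a class in $\pi_1(M)$ contains only one conjugacy class of minuscule cocharacters. So $Z_M^\nu=\Fc(M,\eta)$.

\underline{Choice of $b$}. We apply Corollary \ref{cor:example} over $F'$, or its dual according to the sign in the Claim. By Lemma \ref{lem:change} (1) and (3), it provides a class $[b_1]\in B(M^{ad})$ for which $\Fc(M,\eta)$ has three strata as in that corollary.

The coroot $\alpha_{11}^\vee$ has trivial image in $\pi_1(H)$. It pairs to $-1$ with $\alpha_{10}$, and to $0$ with the other simple roots of $M$. So its image generates $\pi_1(M^{ad})_\Gamma=\Z/11\Z$. As $\pi_1(M)\to\pi_1(H)$ is surjective, so is
\[
\pi_1(M)_\Gamma\longrightarrow\pi_1(M^{ad})_\Gamma\times\pi_1(H)_\Gamma .
\]
By Lemma \ref{lem:change} (1), $[b_1]$ therefore lifts to an element $b_0\in M(\breve F)$ whose Kottwitz invariant in $\pi_1(H)_\Gamma$ is $\xi$. The element $b=z(\pi)^kb_0$ has the same invariant, and for large $k$ the theorem follows from Corollary \ref{cor:Levi}.
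\end{proof}

\subsection{Arbitrary cocharacters in the $\GL_n$-case}

\begin{theorem}\label{thm:GLn}
Let $n\geq22$, and let $\mu$ be a non-central cocharacter of $\GL_n$. There exist $b\in\GL_n(\breve F)$ and classes $[b']\preceq[b'']$ with non-empty Newton strata, such that
\[
\overline{\Gr_{\GL_n,\leq\mu,b}^{[b']}}\cap\Gr_{\GL_n,\leq\mu,b}^{[b'']}=\emptyset .
\]
\end{theorem}

\begin{proof}
Let $u>v$ be the largest and the smallest entry of $\mu$.

\emph{Case 1: $u$ or $v$ has multiplicity at least $11$.} By duality we may assume that $v$ does. Replace one entry $u$ of $\mu$ by $u-1$, and one entry $v$ by $v+1$. After reordering, we get a cocharacter
\[
\eta=(v+1,v^{(10)},\eta_{12},\ldots,\eta_n)
\]
whose dominant conjugate is $\preceq\mu$. Let $M=\GL_{11}\times\GL_1^{n-11}$, and let $\nu\in\pi_1(M)$ be the class of $\eta$. Any cocharacter whose dominant conjugate is $\preceq\mu$ has all its entries $\geq v$. If its class is $\nu$, its first eleven entries add up to $11v+1$, so it is $M$-conjugate to $\eta$. Therefore $Z_M^\nu=\Gr_{M,\eta}$, which up to a central twist is the space $\PP^{10}$ of Corollary \ref{cor:example}. We conclude by Corollary \ref{cor:Levi}.

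\emph{Case 2: both multiplicities are at most $10$.} As $n\geq22$, there are two entries $y,y'$ of $\mu$, possibly equal, which lie strictly between $v$ and $u$. By duality we may assume that $y+y'\geq u+v$.

We apply Proposition \ref{prop:Levi} to the upper triangular Borel subgroup, with $b_0=1$. The Newton strata are then the sets $Z^\eta$, $\eta\in\Z^n$, and the modified bundle on $Z^\eta$ is
\[
\bigoplus_{i=1}^n\cO\big(k(n+1-2i)+\eta_i\big),
\]
with decreasing degrees. Consider two permutations of $\mu$ with the same first $n-4$ entries:
\[
\eta=(\ldots,v,u,y,y'),\qquad \eta'=(\ldots,y,y',u,v).
\]
The strata $Z^\eta$ and $Z^{\eta'}$ are non-empty. The partial sums of $\eta$ are at most those of $\eta'$, so the class of $Z^\eta$ is $\preceq$ that of $Z^{\eta'}$.

Let $\Lambda_0=(B_{dR}^+)^n$, and let $V_i\subset B_{dR}^n$ be spanned by the first $i$ basis vectors. A point of $\Gr_{\GL_n,\leq\mu}$ is a lattice $\Lambda\subset t^{-u}\Lambda_0$. Its image in $t^{-u}\Lambda_0/t^{1-u}\Lambda_0$ has dimension at most the multiplicity $r$ of $u$ in $\mu$. It lies in $Z^\eta$ if and only if the $i$-th coordinates of the vectors of $\Lambda\cap V_i$ form the module $t^{-\eta_i}B_{dR}^+$, for every $i$.

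Suppose that $\Lambda\in Z^\eta$. Each of the $r$ indices $i$ with $\eta_i=u$ gives a vector in $\Lambda\cap V_i$ with $i$-th coordinate $t^{-u}$. These vectors lie in $V_{n-2}$ and are independent modulo $t^{1-u}\Lambda_0$, so they span the image of $\Lambda$. Hence
\[
\Lambda\subset V_{n-2}+t^{1-u}\Lambda_0 .
\]
This is a closed condition on $\Gr_{\GL_n,\leq\mu}$: it says that the last two coordinates of the map of vector bundles $\Lambda/t\Lambda\to t^{-u}\Lambda_0/t^{1-u}\Lambda_0$ vanish. It fails at every point of $Z^{\eta'}$, because $\eta'_{n-1}=u$. Thus $\overline{Z^\eta}\cap Z^{\eta'}=\emptyset$.
\end{proof}

\begin{thebibliography}{BFH}

\bibitem[BFH]{BFH} C. Birkbeck, T. Feng, D. Hansen, S. Hong, Q. Li, A. Wang, L. Ye, \emph{Extensions of vector bundles on the Fargues-Fontaine curve}, J. Inst. Math. Jussieu 21 (2022); arXiv:1705.00710.

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

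\bibitem[CS]{CS} A. Caraiani, P. Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. 186 (2017), 649--766.

\bibitem[Ch]{Ch} M. Chen, \emph{Fargues-Rapoport conjecture for $p$-adic period domains in the non-basic case}, J. Eur. Math. Soc. 25 (2023).

\bibitem[CFS]{CFS} M. Chen, L. Fargues, X. Shen, \emph{On the structure of some $p$-adic period domains}, Camb. J. Math. 9 (2021), 213--267.

\bibitem[CT]{CT} M. Chen, J. Tong, \emph{Weakly admissible locus and Newton stratification in $p$-adic Hodge theory}, arXiv:2203.12293v1.

\bibitem[Fa]{Fa} L. Fargues, \emph{$G$-torseurs en th\'eorie de Hodge $p$-adique}, Compos. Math. 156 (2020), 2076--2110.

\bibitem[FF]{FF} L. Fargues, J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).

\bibitem[FS]{FS} L. Fargues, P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

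\bibitem[Ha]{Ha} D. Hansen, \emph{Degenerating vector bundles in $p$-adic Hodge theory}, J. Inst. Math. Jussieu 21 (2022).

\bibitem[Ho1]{Ho1} S. Hong, \emph{Extensions of vector bundles on the Fargues-Fontaine curve II}, arXiv:2203.12838.

\bibitem[Ho2]{Ho2} S. Hong, \emph{On nonemptiness of Newton strata in the $B_{dR}^+$-Grassmannian for $\GL_n$}, Doc. Math. 29 (2024), 1059--1084.

\bibitem[KL]{KL} K. Kedlaya, R. Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque 371 (2015).

\bibitem[Ko]{Ko} R. Kottwitz, \emph{Isocrystals with additional structure II}, Compositio Math. 109 (1997), 255--339.

\bibitem[Ra]{Ra} M. Rapoport, \emph{Accessible and weakly accessible period domains}, appendix to P. Scholze, \emph{On the $p$-adic cohomology of the Lubin-Tate tower}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).

\bibitem[Sc]{Sc} P. Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

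\bibitem[SW]{SW} P. Scholze, J. Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Stud. 207, 2020.

\bibitem[St]{St} The Stacks project authors, \emph{The Stacks project}.

\bibitem[TV]{TV} S. Trentin, E. Viehmann, \emph{Closure relations of Newton strata in Iwahori double cosets}, arXiv:2106.07284.

\bibitem[Vi]{Vi} E. Viehmann, \emph{On Newton strata in the $B_{dR}^+$-Grassmannian}, Duke Math. J. 173 (2024); arXiv:2101.07510.

\bibitem[Wu]{Wu} J. Wu, \emph{On some non-basic moduli spaces of $p$-adic Shtukas}, arXiv:2612.31087.

\end{thebibliography}

\end{document}
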